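# A direct proof of the Totaro–Gross theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quasi-compact and quasi-separated algebraic stack with affine stabilizers at closed points has the resolution property if and only if it is the quotient of a quasi-affine scheme by $\mathrm{GL}_n$. We give a short proof of this theorem of Totaro and Gross in full generality, including its description by tensor generators. We first show that an affine atlas is affine over the stack, and then present it by one vector bundle of generators and one of relations. By the Jacobian criterion, the frame bundle of their direct sum is quasi-affine. The deepest input is Zariski's Main Theorem.

## 1. Introduction

### The theorem

Algebraic stacks are as in [SP]. We write *qcqs* for quasi-compact with quasi-compact and quasi-separated diagonal. The diagonal need not be separated.

A family of quasi-coherent sheaves on $X$ is *generating* if every quasi-coherent sheaf is a quotient of a direct sum of its members. The stack $X$ has the *resolution property* if it has a generating family of vector bundles. We take vector bundles to have constant rank. This loses nothing, because on a quasi-compact stack every finite locally free sheaf is a quotient of one of constant rank.

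A vector bundle $V$ of rank $n$ has a frame bundle $\operatorname{Fr}(V)=\operatorname{Isom}_X(\mathcal O_X^n,V)$. A *split tensor subsheaf* for $V$ is a quasi-coherent subsheaf of some $P(V,V^\vee)$, with $P\in\mathbb N[r,s]$, that becomes a direct summand on $\operatorname{Fr}(V)$. We call $V$ a *tensor generator* if these subsheaves form a generating family.

**Theorem** (Totaro; Gross [G, Theorem A]). *For a qcqs algebraic stack $X$, the following are equivalent.*

1. *$X$ has affine stabilizers at closed points and has the resolution property.*
2. *$X$ has affine stabilizers at closed points and has a tensor generator.*
3. *$X\cong[Y/\mathrm{GL}_n]$ for a quasi-affine scheme $Y$ and some $n\ge0$.*

*If these conditions hold, then $X$ has affine diagonal, and moreover:*

* **(a)** *A vector bundle $V$ is a tensor generator if and only if $\operatorname{Fr}(V)$ is a quasi-affine scheme. In that case every quasi-coherent sheaf of finite type is a quotient of a single split tensor subsheaf.*
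* **(b)** *If a tensor generator $V$ has linearly reductive structure group, then every quasi-coherent sheaf of finite type is a quotient of some $P(V,V^\vee)$.*

The hypothesis in (b) means that $X$ lies over an affine scheme $S$, and that $\operatorname{Fr}(V)$ is induced from a torsor under a flat subgroup scheme $H\subset \mathrm{GL}_{n,S}$ whose functor of invariants is exact. It holds if $V$ is a sum of line bundles, with $H=\mathbb G_m^n$. It also holds if $X$ has characteristic $0$, with $H=\mathrm{GL}_{n,\mathbb Q}$.

Our definitions are those of [G, 4.1 and 5.1]. Conditions 1 and 2 are also often phrased using only sheaves of finite type. The two phrasings agree, because every quasi-coherent sheaf on a qcqs stack is the union of its quasi-coherent subsheaves of finite type [R2]. We make no other use of that result.

### Previous proofs

Thomason [Th] proved $3\Rightarrow1$ in the noetherian case. Totaro [To] proved $1\Rightarrow3$ for normal noetherian stacks, and Gross [G] proved the theorem as stated.

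Gross's proof of $1\Rightarrow3$ rests on a criterion: a qcqs stack with affine stabilizers whose structure sheaf is generating is quasi-affine. He applies it to an infinite product of frame bundles, and returns to a finite product by a limit theorem of Rydh [R1, Theorem C]. To prove the criterion, he first uses residual gerbes to show that the stack is an algebraic space. He then takes a finite cover by a scheme [R1, Theorem B], and descends along it the property that finite sets have affine neighbourhoods. This descent theorem uses noetherian approximation, normalization, Chevalley's theorem and Ferrand's pinching.

The later accounts [K, §6] and [BHM, §2] also go through the criterion and a limit of frame bundles. The criterion has other proofs under additional hypotheses. Alper and Easton [AE] treat algebraic spaces of finite presentation over a ring, again using a finite cover by a scheme. Tonini [Tn] obtains the criterion and the affineness of the diagonal from his theory of sheafification of linear functors, assuming that the diagonal is quasi-affine.

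### What is new

The statement is Gross's. What is new, to my knowledge, is the proof of $1\Rightarrow3$, which has two parts.

* In §2 we show directly that any morphism $u\colon U\to X$ from an affine scheme is affine. The point is that on $\operatorname{Spec}_X(u_*\mathcal O_U)$ every vector bundle is automatically a summand of a free one.
* In §3 we read off the required vector bundle from a presentation of the algebra $u_*\mathcal O_U$, where $u$ is a smooth atlas. On its frame bundle $Y$, the atlas is cut out by polynomials with coefficients in $\Gamma(Y,\mathcal O)$. The same polynomials show that $Y$ is open in $\operatorname{Spec}\Gamma(Y,\mathcal O)$.

The proof uses no limits of stacks, noetherian approximation, residual gerbes, finite covers, normalization or pinching. Gross's criterion becomes a consequence, namely the case $V=0$ of (a).

Some ingredients are borrowed. Applying semicontinuity to the kernel of the action of inertia on vector bundles comes from [To, §4] and from Rydh's lemma [G, 4.15]. Embedding an affine morphism in a vector bundle is a standard use of the resolution property. Section 4 is the classical argument with the regular representation ([Se], [W, 3.5], [G, 5.4]), arranged so that it does not assume the resolution property of $B\mathrm{GL}_n$.

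### Standard facts

Besides descent and the basic properties of smooth and unramified morphisms, we use the following.

* **(F1)** Pushforward along a qcqs morphism preserves quasi-coherence and commutes with flat base change. We need this only for representable morphisms and for morphisms to an affine scheme.
* **(F2)** If $f$ is quasi-affine, then $f^*f_*M\to M$ is surjective for all quasi-coherent $M$. Hence $f^*$ preserves generating families.
* **(F3)** If $X$ is qcqs, its diagonal is of finite type, and every nonempty closed subset of $|X|$ contains a closed point [SP, Tags 04XS, 0DQN].
* **(F4)** (Zariski's Main Theorem.) If an algebraic space $Q$ admits a monomorphism of finite type to an affine scheme, then $Q\to\operatorname{Spec}\Gamma(Q,\mathcal O)$ is an open immersion [SP, Tags 0418, 02LR].

## 2. The diagonal is affine

**Proposition 1.** *Let $X$ be a qcqs stack with affine stabilizers at closed points and a generating family $(V_i)$ of vector bundles. Then every morphism $u\colon U\to X$ from an affine scheme is affine. Equivalently, $X$ has affine diagonal.*

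*Proof.* Let $N$ be the intersection of the kernels of the actions $I_X\to \mathrm{GL}(V_i)$ of the inertia stack. It is a closed subgroup of $I_X$, so it is of finite type over $X$. For $x\colon T\to X$, write $N_x\subset\operatorname{Aut}_X(x)$ for its pullback. Since the $V_i$ generate, $N_x$ acts trivially on $x^*M$ for every quasi-coherent sheaf $M$ on $X$.

Factor $u$ as
$$U\xrightarrow{\ j\ }Z=\operatorname{Spec}_X(u_*\mathcal O_U)\xrightarrow{\ \pi\ }X .$$
We must show that $j$ is an isomorphism. By construction $Z$ is qcqs and $j_*\mathcal O_U=\mathcal O_Z$. In particular $\Gamma(Z,\mathcal O)=\Gamma(U,\mathcal O)$, which gives a morphism $r\colon Z\to U$ with $rj=\mathrm{id}_U$.

For $z\colon T\to Z$ with $T$ an affine scheme, put $Q_z=T\times_ZU$. By (F1),
$$\Gamma(Q_z,\mathcal O)=\Gamma(T,\mathcal O)\quad\text{if $z$ is flat.}\tag{$*$}$$

**Step 1.** *Every quasi-coherent sheaf on $Z$ is globally generated.*

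Since $j_*\mathcal O_U=\mathcal O_Z$, the projection formula shows that $j^*$ is fully faithful on vector bundles. On the affine scheme $U$, every vector bundle is a retract of a free one of finite rank. So the same holds on $Z$. Finally, the bundles $\pi^*V_i$ generate by (F2).

**Step 2.** *The morphism $Q_z\to T$ is of finite type. If it has a section, then $Q_z\cong N_u\times_UT$ over $T$, where $T$ maps to $U$ by $rz$.*

As $rj=\mathrm{id}_U$, the only possible lift of $z$ to $U$ is $rz$, and the same is true after any base change on $T$. Thus
$$Q_z=\operatorname{Isom}_Z(z,jrz).$$
This is of finite type over $T$ by (F3). A section identifies it with $\operatorname{Aut}_Z(j)\times_UT$, so it remains to see that $\operatorname{Aut}_Z(j)=N_u$.

By the definition of a relative spectrum, $\operatorname{Aut}_Z(j)$ is the subgroup of $\operatorname{Aut}_X(u)$ that fixes the algebra map $u^*u_*\mathcal O_U\to\mathcal O_U$. It contains $N_u$, because $N_u$ acts trivially on $u^*u_*\mathcal O_U$. Conversely, it acts trivially on each $u^*V_i=j^*\pi^*V_i$, because $\pi^*V_i$ is globally generated. So it is contained in $N_u$.

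**Step 3.** *The group $N$ is trivial.*

We apply the above with $U=\operatorname{Spec}k$, where $u$ is any field-valued point of $X$. Choose a smooth morphism $T\to Z$ with $T$ affine and nonempty. Then $T\times_ZU$ is smooth over $k$, hence reduced, so $T$ is reduced by $(*)$. The local ring of $T$ at a minimal prime is therefore a field. Its algebraic closure $K$ gives a flat morphism $z\colon\operatorname{Spec}K\to Z$.

By $(*)$ we have $\Gamma(Q_z,\mathcal O)=K$. So $Q_z$ is nonempty and, being of finite type, has a $K$-point. Step 2 gives $Q_z\cong N_u\otimes_kK$, whence $\Gamma(N_u,\mathcal O)=k$. We conclude:
$$\text{a fibre of $N\to X$ that is affine is trivial.}\tag{$**$}$$

At a closed point, the fibre of $N$ is closed in an affine stabilizer, so it is trivial by $(**)$. Let $e\colon X\to N$ be the identity section. The sheaf $e^*\Omega_{N/X}$ is of finite type and has zero fibre at every closed point. By Nakayama's lemma its support is a closed set containing no closed point, so the sheaf is zero by (F3). Since $N$ is a group, it follows that $N\to X$ is unramified.

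All fibres of $N\to X$ are therefore finite, hence trivial by $(**)$. Thus $e$ is surjective. Being a section of an unramified morphism, it is also an open immersion, so it is an isomorphism.

**Step 4.** *The morphism $j$ is an isomorphism.*

Return to an arbitrary affine $U$. By Steps 2 and 3, each $Q_z\to T$ is of finite type and has at most one section. So $j$ is a monomorphism of finite type. Applying (F4) and $(*)$ to a smooth cover $z$ of $Z$, we see that $j$ is an open immersion.

Let $I\subset\mathcal O_Z$ be the ideal of the reduced closed complement of $U$. By Step 1, $I$ is generated by the ideal
$$\Gamma(Z,I)\subset\Gamma(Z,\mathcal O)=\Gamma(U,\mathcal O).$$
Since $I|_U=\mathcal O_U$ and $U$ is affine, this ideal contains $1$. Hence the complement is empty. ∎

## 3. A quasi-affine frame bundle

**Lemma 2.** *Let $Y$ be a qcqs stack and $A=\Gamma(Y,\mathcal O)$. Let $T\subset\mathbb A^n_Y$ be the closed substack defined by polynomials $f_1,\dots,f_m\in A[t_1,\dots,t_n]$. Suppose that $T$ is an affine scheme, and that $T\to Y$ is surjective and smooth of constant relative dimension $d$. Then $Y$ is a quasi-affine scheme.*

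*Proof.* We may assume that $Y$ is nonempty. The matrix $(\partial f_a/\partial t_b)$ has rank $n-d$ at every point of $T$. So $T$ is covered by the affine open sets $T_\delta=\{\delta\neq0\}$, where $\delta$ runs over the minors of size $n-d$. The empty minor is $1$.

Fix such a minor, and keep only the $n-d$ equations that occur in it:
$$W'_\delta=\operatorname{Spec}A[t_1,\dots,t_n,\delta^{-1}]\big/(f_a: a\text{ a row of }\delta).$$
By the Jacobian criterion, $W'_\delta$ is smooth over $A$ of relative dimension $d$. Thus $T_\delta\to Y\times_AW'_\delta$ is a closed immersion between stacks that are representable and smooth over $Y$ of the same relative dimension. Such a closed immersion is étale, hence open.

So $T_\delta$ is cut out by an idempotent of $\Gamma(Y\times_AW'_\delta,\mathcal O)$. By (F1), this ring is $\Gamma(W'_\delta,\mathcal O)$. The same idempotent therefore defines an open and closed subscheme $W_\delta\subset W'_\delta$ with
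$$Y\times_AW_\delta=T_\delta .$$
The projection $T_\delta\to W_\delta$ is a morphism of affine schemes, and it is bijective on global functions by (F1). Hence it is an isomorphism.

Let $S\subset\operatorname{Spec}A$ be the union of the images of the finitely many smooth affine $A$-schemes $W_\delta$. It is a quasi-compact open subscheme. Since the $T_\delta$ cover $Y$, the morphism $Y\to\operatorname{Spec}A$ factors through $S$. We have shown that $Y\to S$ becomes an isomorphism over the smooth cover $\coprod W_\delta\to S$. Hence $Y\cong S$. ∎

**Proposition 3.** *Let $X$ be a quasi-compact stack with affine diagonal and a generating family $(V_i)$ of vector bundles. Then some finite direct sum $V$ of the $V_i$, with repetitions allowed, has quasi-affine frame bundle.*

*Proof.* Choose a smooth surjection $u\colon U\to X$ with $U$ affine. After multiplying open and closed pieces of $U$ by affine spaces, we may assume that $u$ has constant relative dimension. The morphism $u$ is affine, so $U=\operatorname{Spec}_X\mathcal B$ for a finitely presented $\mathcal O_X$-algebra $\mathcal B$.

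Write the module $\mathcal B$ as a quotient of a direct sum of the $V_i$. Since $X$ is quasi-compact and $\mathcal B$ is an algebra of finite type, some finite subsum $E$ gives a surjection $\operatorname{Sym}E\to\mathcal B$. Its kernel is an ideal of finite type. In the same way, this ideal is generated by the image of a map $\beta\colon E'\to\operatorname{Sym}E$, where $E'$ is a finite sum of the $V_i$.

Put $V=E\oplus E'$, and extend $\operatorname{Sym}E\to\mathcal B$ to $\operatorname{Sym}V\to\mathcal B$ by sending the summand $E'$ to zero. The kernel of this surjection is generated by the summand $E'$ and by $\beta(E')$. Both are quotients of $V$.

Now let $Y=\operatorname{Fr}(V)$, which is affine over $X$, and let $A=\Gamma(Y,\mathcal O)$. On $Y$ the bundle $V$ is free, say of rank $n$. So $T=U\times_XY$ is cut out in $\mathbb A^n_Y$ by $2n$ global functions, that is, by $2n$ elements of $A[t_1,\dots,t_n]$. Moreover, $T$ is an affine scheme because it is affine over $U$. Lemma 2 shows that $Y$ is quasi-affine. ∎

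Propositions 1 and 3 together prove $1\Rightarrow3$.

## 4. Tensor generators

Let $G=\mathrm{GL}_{n,\mathbb Z}$, and let $L=\mathbb Z^n$ be its standard representation. A *representation* of $G$ is any comodule over its coordinate ring $\mathcal O(G)$, or equivalently a quasi-coherent sheaf on $BG$.

**Lemma 4.** *Every representation $M$ of $G$ is a quotient of a directed union $\bigcup_\lambda M_\lambda$, where each $M_\lambda$ is a subrepresentation of some $P_\lambda(L,L^\vee)$ and $P_\lambda(L,L^\vee)/M_\lambda$ is a free abelian group.*

*Proof.* Let $G$ act on $\mathcal O(G)$ by right translation. This ring is generated by the entries of the universal matrix $g$ and of $g^{-1}$. Each row of $g$ spans a copy of $L$, and each column of $g^{-1}$ spans a copy of $L^\vee$. So $\mathcal O(G)$ is a quotient of a direct sum of representations $L^{\otimes a}\otimes (L^{\vee})^{\otimes b}$.

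Let $M_0$ be the abelian group $M$ with the trivial action. The coaction is an equivariant embedding $M\subset M_0\otimes\mathcal O(G)$, and evaluation at the identity splits it as a map of abelian groups. Choose a surjection
$$\Theta\twoheadrightarrow M_0\otimes\mathcal O(G),$$
where $\Theta$ is a direct sum of representations $L^{\otimes a}\otimes (L^{\vee})^{\otimes b}$. Let $M'\subset\Theta$ be the preimage of $M$. Then $M'$ is torsion-free and surjects onto $M$.

Replacing $M$ by $M'$ and repeating the construction, we may assume that $M$ is torsion-free. Then $\Theta/M'$ is torsion-free too, since as an abelian group it is a direct summand of $M_0\otimes\mathcal O(G)$. Let $P_\lambda(L,L^\vee)$ run over the finite subsums of $\Theta$, and put $M_\lambda=M'\cap P_\lambda(L,L^\vee)$. Then $M'$ is the directed union of the $M_\lambda$. Each $P_\lambda(L,L^\vee)/M_\lambda$ is a finitely generated subgroup of $\Theta/M'$, hence free. ∎

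**Proposition 5.** *Let $V$ be a vector bundle on a qcqs stack $X$ such that $\operatorname{Fr}(V)$ is quasi-affine. Then $V$ is a tensor generator, and every quasi-coherent sheaf of finite type is a quotient of a single split tensor subsheaf. If $V$ has linearly reductive structure group, every such sheaf is a quotient of some $P(V,V^\vee)$.*

*Proof.* Let $c\colon X\to BG$ classify $V$, so that $c^*L=V$. The base change of $c$ along the smooth cover $\operatorname{Spec}\mathbb Z\to BG$ is $\operatorname{Fr}(V)\to\operatorname{Spec}\mathbb Z$. Hence $c$ is quasi-affine.

Given a quasi-coherent sheaf $F$ on $X$, apply Lemma 4 to $M=c_*F$. The resulting sequences
$$0\to M_\lambda\to P_\lambda(L,L^\vee)\to C_\lambda\to0\tag{$\dagger$}$$
split as sequences of abelian groups. So their pullbacks to $X$ become split exact on $\operatorname{Fr}(V)$. In other words, each $c^*M_\lambda$ is a split tensor subsheaf of $P_\lambda(V,V^\vee)$.

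By (F2), $F$ is the directed union of the images of the $c^*M_\lambda$. Thus $V$ is a tensor generator. If $F$ is of finite type, one of these images is all of $F$, because $X$ is quasi-compact.

Finally, suppose that $\operatorname{Fr}(V)$ is induced from a torsor under a linearly reductive $H\subset G_S$. The functor $\operatorname{Hom}_H(C_{\lambda,S},-)=(C_{\lambda,S}^\vee\otimes-)^H$ is exact, so the base change of $(\dagger)$ to $S$ splits $H$-equivariantly. Twisting this splitting by the torsor shows that $c^*M_\lambda$ is a quotient of $P_\lambda(V,V^\vee)$. ∎

## 5. Proof of the theorem

**$1\Rightarrow3$.** By Proposition 1, $X$ has affine diagonal. By Proposition 3, there is a vector bundle $V$, of some rank $n$, with quasi-affine frame bundle. Then $X=[\operatorname{Fr}(V)/\mathrm{GL}_n]$.

**$3\Rightarrow2$.** The geometric stabilizers are closed subgroups of $\mathrm{GL}_n$, hence affine. The torsor $Y\to X$ is the frame bundle of a vector bundle, which is a tensor generator by Proposition 5.

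**$2\Rightarrow1$.** Split tensor subsheaves are finite locally free, because they become so on the frame bundle.

**Statements (a) and (b).** By Proposition 5, it remains only to show that the frame bundle $Y$ of a tensor generator is quasi-affine. The stack $Y$ is affine over $X$, so it is quasi-compact with affine diagonal. By (F2), the split tensor subsheaves pull back to a generating family on $Y$. These pullbacks are summands of free sheaves, so $\mathcal O_Y$ alone generates. Proposition 3, applied to the family $\{\mathcal O_Y\}$, shows that $Y\times\mathrm{GL}_m$ is quasi-affine for some $m$. Hence so is its closed subscheme $Y\times\{1\}$. ∎

**Remark.** The relative form of $1\Rightarrow3$ [G, Theorem 5.10] follows at once. Let $X\to S$ be a qcqs morphism of algebraic stacks with $S$ quasi-compact, and suppose that the relative inertia has affine fibres. Let $(V_i)$ be vector bundles on $X$ that generate on $X\times_SS'$, for some smooth cover $S'\to S$ by an affine scheme. Propositions 1 and 3, applied to $X\times_SS'$, give a finite sum $V$ of the $V_i$ such that $\operatorname{Fr}(V)\times_SS'$ is quasi-affine. By descent, $\operatorname{Fr}(V)\to S$ is quasi-affine.
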